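\documentclass[a4paper,UKenglish,cleveref,autoref]{lipics-v2021}

\hideLIPIcs
\nolinenumbers

\usepackage{mathtools}

\theoremstyle{definition}
\newtheorem{component}[theorem]{Component}
\theoremstyle{plain}
\crefname{component}{Component}{Components}

\newcommand{\defeq}{\coloneqq}
\newcommand{\II}{\mathbb{I}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\CCr}{\mathbb{C}_{\lnot}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Rev}{\mathrm{Rev}}
\newcommand{\Tw}{\mathrm{T}}
\newcommand{\Ho}{\mathrm{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bind}[1]{\langle #1\rangle}
\newcommand{\app}{\mathbin{\mathsf{@}}}
\newcommand{\fil}{\mathsf{fill}}
\newcommand{\coe}{\mathsf{coe}}
\newcommand{\Path}{\mathsf{Path}}
\newcommand{\Cube}{\mathsf{Cube}}
\newcommand{\Glue}{\mathsf{Glue}}
\newcommand{\glue}{\mathsf{glue}}
\newcommand{\unglue}{\mathsf{unglue}}
\newcommand{\Susp}{\mathsf{Susp}}
\newcommand{\north}{\mathsf{north}}
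\newcommand{\south}{\mathsf{south}}
\newcommand{\merid}{\mathsf{merid}}
\newcommand{\elim}{\mathsf{elim}}
\newcommand{\meridb}{\mathsf{merid}\beta}
\newcommand{\UU}{\mathsf{U}}
\newcommand{\El}{\mathsf{El}}

\title{Eliminating reversals along a line of interpretations}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Type theory}
\keywords{cubical type theory, reversal, conservativity, glue types}

\begin{document}

\maketitle

\begin{abstract}
  Cavallo and Sattler proved that adding a reversal to an opaque cubical type theory with a self-dual interval theory is conservative.
  They translate the reversal away by doubling the interval, then compare this translation with the identity through a relational interpretation of every type former.
  We give a simpler proof in which the comparison is a path.
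  Using glue types, we build an interpretation that depends on an interval variable, is strictly the identity at one endpoint, and is strictly the translation at the other.
  One set of clauses defines both this interpretation and the translation, and it leaves $\Sigma$ types, $\Pi$ types, identity types, and the universe unchanged.
  Conservativity follows by coercion along the variable.
\end{abstract}

\section{Introduction}

In cubical type theory, a proof of equality is a term that varies over an interval $\II$.
A \emph{reversal} is an involution $\lnot$ of $\II$ exchanging the endpoints $0$ and $1$.
It is available in the theory of Cohen, Coquand, Huber, and M\"ortberg \cite{cchm} and in Cubical Agda \cite{agda}, but not in cartesian cubical type theory \cite{abcfhl}, so one would like to know that it can be removed from proofs.

Cavallo and Sattler \cite{cs} show that it can when the theory is \emph{opaque}.
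This means, following Coquand, Huber, and Sattler \cite{chs}, that filling has no computation rules at particular type formers, and also that eliminators compute on path constructors only up to a path.
Let $\CC$ be such a theory whose interval operations are self-dual, and let $\CCr$ be its extension by a reversal.
Their theorem says that, over a context of term variables from $\CC$, each type of $\CCr$ is equivalent to a type of $\CC$, and each term of $\CCr$ whose type comes from $\CC$ is connected by a path to a term of $\CC$.

Their proof has three stages.
The first is the \emph{twist interpretation} of $\CCr$ in $\CC$, which reads $\II$ as $\II^2$ and $\lnot$ as the exchange of coordinates, after a construction from algebraic logic \cite{vakarelov,kracht}.
The second and longest compares two interpretations by a third, valued in a representable map category of spans.
In the manner of univalent parametricity \cite{tts}, it assigns a 1-to-1 correspondence to each type former, using univalence for the universe and identity types for suspension.
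The third stage shows that the legs of the span model are weak equivalences and concludes with the 2-out-of-6 property of Kapulkin and Lumsdaine \cite{kl}.

\subsection{Contributions}

We prove the same theorem without the second and third stages.
The observation is that cubical type theory already has a way to compare two things, namely a line between them, and that every construct of the theory acts on lines.
So we look for an interpretation $\Ho$, depending on a variable $t : \II$, that is the identity at $t = 0$ and the twist interpretation $\Tw$ at $t = 1$.
Given $\Ho$, we remove the reversals from a term by applying $\Tw$ and coercing the result from $t = 1$ back to $t = 0$.

The apparent obstacle is that the interval would have to turn from $\II$ into $\II^2$ as $t$ varies.
We instead interpret it as $\II \times \II^2$ throughout, and require types and terms to ignore the second factor at $t = 0$ and the first at $t = 1$.
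A path is then a cube that is degenerate in one way at $t = 0$ and in another at $t = 1$, and such cubes are exactly the elements of a glue type.
Filling and glue types are treated alike: we use the same construct of the target theory, with two more faces prescribing its values at $t = 0$ and $t = 1$.
Omitting these faces gives $\Tw$, so we construct both interpretations at once.
Constructs that do not mention the interval are interpreted as themselves.

Several ingredients are borrowed.
From Cavallo and Sattler \cite[\S\S4--5]{cs} we take the twist, iterated filling and iterated path types, and the comparison of path types through singletons.
A product of intervals and one-way implications between cofibrations also occur in their spans.
Building a line of types with prescribed ends from $\Glue$ is the way univalence is proved in cubical type theory \cite{cchm}; Angiuli, Cavallo, M\"ortberg, and Zeuner \cite{acmz} use such lines to transfer results between implementations of a structure.
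Our model is a gluing of models \cite{khs}, and making a construction agree strictly with a given partial one is familiar as realignment \cite{op,sa}.
What we add is the use of these tools to connect two interpretations of the whole theory.

We treat only the conservativity theorem.
We do not recover Cavallo and Sattler's comparison of arbitrary pairs of interpretations, which it turns out not to need, and we have nothing to add to their separate construction of models of strict cubical type theory \cite[\S7]{cs}.

\subsection{Outline}

We fix the theories and the notion of conservativity in \S\ref{sec:theories}.
In \S\ref{sec:cubes} we prove a few lemmas inside cubical type theory.
We construct $\Tw$ and $\Ho$ in \S\ref{sec:line} and deduce the theorem in \S\ref{sec:conservativity}.

\section{Cubical type theories}
\label{sec:theories}

The definitions in this section are those of \cite[\S\S2--4]{cs}, in turnstile notation.

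\subsection{Interval theories}

An \emph{interval theory} $\Phi$ is a single-sorted algebraic theory with constants $0$ and $1$.
It is \emph{self-dual} when each operation $f$ comes with a term $f^*$ of the same arity such that the induced translation of terms, with $0^* = 1$ and $1^* = 0$, preserves the equations of $\Phi$ and is an involution modulo these equations.
Examples are the theory of two points and the theory of bounded distributive lattices.
The extension $\Rev\,\Phi$ adds a unary operation $\lnot$ and the equations
\[
  \lnot 0 \equiv 1, \qquad \lnot 1 \equiv 0, \qquad \lnot\lnot i \equiv i, \qquad
  \lnot f(i_1,\ldots,i_n) \equiv f^*(\lnot i_1,\ldots,\lnot i_n).
\]
We fix a self-dual $\Phi$, and write $\CC$ and $\CCr$ for the following type theory over $\Phi$ and over $\Rev\,\Phi$ respectively.

\subsection{Opaque cubical type theory}

Contexts may contain term variables, interval variables, and hypotheses that a cofibration is true.
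We write $\equiv$ for strict equality and $\bind{i}e$ for binding, and say ``under $P$'' for ``in the context extended by $P$''.
There are unit, $\Sigma$, and $\Pi$ types with their $\eta$ rules, identity types, and the following.

\begin{description}
\item[Cofibrations.]
  There are cofibrations $\top$, $\bot$, $P \cap Q$, and $P \cup Q$, with the usual logical rules, and $r \approx s$ for interval terms $r$ and $s$.
  Truth is proof-irrelevant, $r \approx s$ is true exactly when $r \equiv s$, and $0 \approx 1$ implies $\bot$.
  Under $P \cup Q$, types or terms that agree under $P \cap Q$ combine into a \emph{system} $[P \mapsto e, Q \mapsto e']$, and under $\bot$ there is the empty system.
  Equations between types or terms hold under $\bot$, and hold under $P \cup Q$ if they hold under $P$ and under $Q$.\footnote{These standard uniqueness rules \cite{cchm,abcfhl} are not displayed in \cite[\S3.3.1]{cs}, but they are used there tacitly, for instance to check the side condition of a filling with two faces. We count them as part of the theory.}
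\item[Filling.]
  Suppose given a line of types $A(i)$, a line $a(i) : A(i)$ under $P$, and $a_0 : A(j)$ with $a(j) \equiv a_0$ under $P$.
  Then $\fil^{j \to k}(A,[P \mapsto a],a_0) : A(k)$ equals $a(k)$ under $P$ and equals $a_0$ when $k$ is $j$.
  We write $\coe^{j \to k}(A,a_0)$ for the case $P = \bot$.
\item[Paths.]
  The type $\Path(A,a_0,a_1)$ has abstraction $\lambda i.a$ and application $p \app r$, with $\beta$ and $\eta$ rules and $p \app 0 \equiv a_0$, $p \app 1 \equiv a_1$.
  We write $a_0 \sim a_1$ when $A$ is constant.
  A type $A$ is \emph{contractible} if $\Sigma y{:}A.\,\Pi z{:}A.\,y \sim z$ is inhabited, and a function $f$ is an \emph{equivalence} if its fibres $\Sigma y.\,f(y) \sim z$ are contractible.
\item[Glue.]
  Given $A$ and, under $P$, a type $B$ and an equivalence $e \colon B \to A$, there is a type $\Glue(A,[P \mapsto (B,e)])$.
  It has elements $\glue(a,[P \mapsto b])$, for $a : A$ and $b : B$ with $e(b) \equiv a$ under $P$, and a projection $\unglue$ to $A$.
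  Under $P$ these three reduce to $B$, $b$, and $e$.
  Moreover $\unglue(\glue(a,[P \mapsto b])) \equiv a$ and $g \equiv \glue(\unglue(g),[P \mapsto g])$.
  The proof that $e$ is an equivalence is an argument of the type former, though we do not display it.
\item[Suspension.]
  The type $\Susp(A)$ has points $\north$, $\south$ and paths $\merid(a) : \north \sim \south$ for $a : A$.
  Given a family $C$ over $\Susp(A)$, terms $n : C(\north)$ and $s : C(\south)$, and $m(a) : \Path(\bind{i}C(\merid(a) \app i),n,s)$, there is $\elim(C,n,s,m,z) : C(z)$.
  It reduces to $n$ at $\north$ and to $s$ at $\south$, and there is a path
  \[
    \meridb(C,n,s,m,a) : (\lambda i.\,\elim(C,n,s,m,\merid(a) \app i)) \sim m(a).
  \]
\item[Universe.]
  There is a type $\UU$ with decoding $\El$.
  It has codes for the other type formers, with which $\El$ commutes strictly, and the code for $\Glue$ reduces under $P$ as the type does.
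\end{description}

\subsection{Models and weak equivalences}

These rules form a second-order generalized algebraic theory \cite{uemura}.
A \emph{model} is a category of contexts with a terminal object, presheaves for the sorts, the three kinds of context extension, and substitution-stable operations satisfying the equations.
The syntax, modulo strict equality, is the initial model \cite{uemura,kx}.
We leave the inclusion of $\CC$ in $\CCr$ implicit.

A \emph{1-to-1 correspondence} between $A$ and $B$ is a family $E(y,z)$ over $y : A$ and $z : B$ such that all the types $\Sigma z.\,E(y,z)$ and $\Sigma y.\,E(y,z)$ are contractible with respect to identity types.

\begin{definition}[{\cite{kl}, \cite[\S2.4]{cs}}]
  \label{def:weq}
  The inclusion of $\CC$ in $\CCr$ is a \emph{weak equivalence} if, for every context $\Gamma$ of $\CC$ consisting of term variables:
  \begin{enumerate}[(a)]
  \item for each type $\Gamma \vdash B$ of $\CCr$, there are a type $\Gamma \vdash A$ of $\CC$ and, in $\CCr$, a 1-to-1 correspondence between $A$ and $B$;
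  \item for each type $\Gamma \vdash A$ of $\CC$ and term $\Gamma \vdash b : A$ of $\CCr$, there are a term $\Gamma \vdash a : A$ of $\CC$ and, in $\CCr$, an identity between $a$ and $b$.
  \end{enumerate}
\end{definition}

\section{Paths over cubes}
\label{sec:cubes}

Everything in this section is a construction in cubical type theory that uses no interval operation besides $0$ and $1$.
The facts about extension and $\unglue$ go back to \cite{cchm}.

\begin{lemma}
  \label{extension}
  A type $A$ is contractible if and only if, in any extension of the context, any element of $A$ given under a cofibration extends to a total element.
\end{lemma}
\begin{proof}
  Given a centre $c$ and paths $h(y) : c \sim y$, extend $a$ from $P$ by $\fil^{0 \to 1}(\bind{\_}A,[P \mapsto \bind{i}h(a) \app i],c)$.
  Conversely, extension from $\bot$ gives a centre, and extension of $[i \approx 0 \mapsto y, i \approx 1 \mapsto z]$ gives a path from $y$ to $z$.
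\end{proof}

A \emph{cube} is a power $L = \II^n$ together with two distinct vertices $0_L, 1_L \in \{0,1\}^n$; a variable $x : L$ is a list of $n$ interval variables.
A \emph{map of cubes} is a coordinate projection that preserves both vertices.
An \emph{$L$-path type} is a type former $\Path_L$, with operations $\lambda_L$ and $\app_L$, that satisfies the rules for paths with $(L,0_L,1_L)$ in place of $(\II,0,1)$.

\begin{lemma}
  \label{cube-structure}
  For each cube $L$, there is an operator $\fil_L$ satisfying the rules for filling with $L$ in place of $\II$, and there is an $L$-path type under which $\UU$ is closed.
\end{lemma}
\begin{proof}
  To fill from $j$ to $k$, apply $\fil$ in one coordinate after another, each time with the given partial element.
  Both equations are inherited.

  For paths, let $A$ be a family over $\II^n$ and let $S$ prescribe elements of $A$ at some of the vertices.
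  We define a type $\Cube(A,S)$ whose elements are in strict bijection with the sections of $A$ that take the prescribed values.
  For $n = 0$, take $A$ if nothing is prescribed and the unit type otherwise.
  For $n > 0$, let $S_0$ and $S_1$ be the parts of $S$ with first coordinate $0$ and $1$, and take
  \[
    \Sigma f_0{:}\Cube(A(0,-),S_0).\ \Sigma f_1{:}\Cube(A(1,-),S_1).\ \Path(\bind{i}\Cube(A(i,-),\emptyset),|f_0|,|f_1|),
  \]
  where $|{-}|$ forgets the prescription.
  The $\beta$ and $\eta$ rules for $\Sigma$ and $\Path$ give the bijection.
  Now prescribe values at $0_L$ and $1_L$.
  The same definition works for codes.
\end{proof}

\begin{lemma}
  \label{singletons}
  For any $L$-path type, $\Sigma a_1.\,\Path_L(A,a_0,a_1)$ and $\Sigma a_0.\,\Path_L(A,a_0,a_1)$ are contractible.
\end{lemma}
\begin{proof}
  We use \cref{extension}.
  Given $(a_1,p)$ under $P$, put $f(x) \defeq \fil_L^{0_L \to x}(A,[P \mapsto \bind{x}p \app_L x],a_0)$.
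  Then $(f(1_L),\lambda_L x.f(x))$ extends $(a_1,p)$.
  The other case is symmetric.
\end{proof}

Coercion turns paths into identities, and by \cref{singletons} the two notions are equivalent.
We may therefore use the basic facts about equivalences \cite[Chapter 4]{hott}: being an equivalence is a proposition, is invariant under homotopy, and satisfies 2-out-of-3, and a fibrewise map is a fibrewise equivalence exactly when it is an equivalence on total types.
As paths satisfy function extensionality, a fibrewise equivalence also induces an equivalence of $\Pi$ types.

\begin{lemma}
  \label{reindexing}
  Let $\pi \colon L \to K$ be a map of cubes, and take any $L$-path type and $K$-path type.
  \begin{enumerate}[(a)]
  \item The function $\pi^* \colon \Path_K(A,a_0,a_1) \to \Path_L(A \circ \pi,a_0,a_1)$ given by $\pi^* p \defeq \lambda_L x.\,p \app_K \pi(x)$ is an equivalence.
  \item If $\pi' \colon L \to K$ is another map of cubes and $A$ is constant, there are paths $\pi^* p \sim \pi'^* p$.
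  \end{enumerate}
\end{lemma}
\begin{proof}
  Summed over $a_1$, the function $\pi^*$ is a map between contractible types by \cref{singletons}.
  This proves (a).
  For (b), the type of pairs $(a_1,p)$ is contractible, so it is enough to consider a constant path $p$, where the two sides are strictly equal.
\end{proof}

\begin{lemma}
  \label{equivalences}
  \begin{enumerate}[(a)]
  \item A function that is an equivalence under $P$ and under $Q$ is an equivalence under $P \cup Q$.
  \item The function $\unglue \colon \Glue(A,[P \mapsto (B,e)]) \to A$ is an equivalence.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (a) Under $Q$, the type of proofs that the function is an equivalence is an inhabited proposition, hence contractible.
  By \cref{extension} it has an element that agrees under $P \cap Q$ with the proof given under $P$.
  The two form a system.

  (b) Let $(g,p)$ be an element, under $Q$, of the fibre over $a : A$.
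  Under $P$ this fibre is a fibre of $e$ and so is contractible.
  We can thus extend $(g,p)$ to $P \cup Q$.
  Put $l(i) \defeq \fil^{1 \to i}(\bind{\_}A,[P \cup Q \mapsto \bind{i}p \app i],a)$.
  Then $(\glue(l(0),[P \mapsto g]),\lambda i.l(i))$ is a total element that extends $(g,p)$, and \cref{extension} applies.
\end{proof}

\section{A line of interpretations}
\label{sec:line}

Let $\DD$ be either $\CC$ or $\CCr$.
We construct an interpretation $\Tw$ of $\CCr$ in $\CC$, and an interpretation $\Ho$ of $\DD$ in itself with a parameter $t : \II$.
The outcome is stated as \cref{line}.

\subsection{The intervals}

\begin{lemma}[{Twist \cite[\S4.1]{cs}}]
  \label{twist}
  In $\CC$, the cube $\II^2$ with vertices $(0,1)$ and $(1,0)$ is an algebra for $\Rev\,\Phi$, with
  \[
    f(\vec{x}) \defeq (f(\vec{x}_+),f^*(\vec{x}_-)), \qquad \lnot(x_+,x_-) \defeq (x_-,x_+).
  \]
\end{lemma}
\begin{proof}
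  Duality preserves the equations of $\Phi$, so $\II$ with the dual operations is a $\Phi$-algebra, and $\II^2$ is the product of $\II$ with this algebra.
  The exchange is an involution that swaps the two vertices.
  Since $f^{**} \equiv f$, both $\lnot f(\vec{x})$ and $f^*(\lnot\vec{x})$ equal $(f^*(\vec{x}_-),f(\vec{x}_+))$.
\end{proof}

Let $L_\Tw$ be this algebra.
Let $L_\Ho \defeq \II \times L_\Tw$ be the product algebra for the interval theory of $\DD$, with coordinates $(x_0,x_+,x_-)$ and projections $\pi_0 \colon L_\Ho \to \II$ and $\pi_1 \colon L_\Ho \to L_\Tw$.
For both $L_\Tw$ and $L_\Ho$, the first coordinate is a map of cubes to $\II$, which we call $\ell$.

\subsection{The models}

We obtain each interpretation from a model, by initiality.
The model for $\Tw$ has the contexts, substitutions, types, terms, and cofibrations of $\CC$.
Its interval terms are the elements of $L_\Tw$.

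The model for $\Ho$ keeps track of an expression together with its two intended ends.
A context consists of a context $\Delta$ of $\DD$ beginning with $t : \II$, two further contexts $\Delta^0$ and $\Delta^1$, and substitutions $\sigma_\eps \colon (\Delta, t \approx \eps) \to \Delta^\eps$ for $\eps \in \{0,1\}$.
A substitution is a triple of substitutions that preserves $t$ and commutes with the $\sigma_\eps$.
An element of a sort is a triple $(e^\Ho,e^0,e^1)$ over $\Delta$, $\Delta^0$, and $\Delta^1$ that satisfies a \emph{boundary condition}.
Leaving $\sigma_\eps$ implicit, this condition says that under $t \approx \eps$,
\begin{itemize}
\item for types and terms, $e^\Ho \equiv e^\eps$;
\item for interval terms, $\pi_\eps(r^\Ho) \equiv r^\eps$, where $r^\Ho : L_\Ho$, $r^0 : \II$, and $r^1 : L_\Tw$;
\item for cofibrations, $P^\Ho$ implies $P^\eps$.
\end{itemize}
Truth, equality, substitution, and context extension are componentwise.
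In each of the three kinds of context extension, the boundary condition is what allows us to extend $\sigma_\eps$.
On $0$-components the operations are those of $\DD$, and on $1$-components they are those of $\Tw$.
For each operation, it remains to give the $\Ho$-component and to check its boundary condition and its equations.

We do this together with the definition of $\Tw$.
The components below are to be read twice, first with $X = \Tw$ and then with $X = \Ho$.
We write $L$ for $L_X$, take $\fil_L$ and $\Path_L$ from \cref{cube-structure}, and set
\[
  \begin{array}{lll}
    R \defeq \bot, & \partial e \defeq [\,] & \text{for } X = \Tw, \\
    R \defeq (t \approx 0) \cup (t \approx 1), & \partial e \defeq [t \approx 0 \mapsto e^0,\ t \approx 1 \mapsto e^1] & \text{for } X = \Ho.
  \end{array}
\]
Here $e$ is any type or term formed from the arguments of the operation at hand, and a bound variable $x : L$ has components $x^\eps = \pi_\eps(x)$.
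The boundary condition for types and terms now reads $e^X \equiv \partial e$ under $R$.
For $X = \Tw$ it is trivial, and all statements about $t$ are to be ignored.

Each clause is a single expression in the components of the arguments, and is therefore stable under substitution.
Auxiliary terms obtained from \S\ref{sec:cubes} are chosen once, for generic arguments, and do not mention $\lnot$.

\subsection{The operations}

\begin{component}[interval and cofibrations]
  The interval operations are those of the algebra $L$.
  We take $(r \approx s)^X$ to be the conjunction of the equations between corresponding coordinates of $r^X$ and $s^X$, and interpret $\top$, $\bot$, $\cap$, $\cup$, and systems as themselves.
  The rules hold componentwise; for $0 \approx 1$ we use that $0_L$ and $1_L$ differ in a coordinate.
  The boundary conditions hold because $\pi_\eps$ is a homomorphism, because $(r \approx s)^\eps$ consists of some of the conjuncts of $(r \approx s)^\Ho$, and because $\cap$ and $\cup$ are monotone.
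  For a system on $P \cup Q$, argue by cases on $P^\Ho \cup Q^\Ho$: under $t \approx \eps$, the $\eps$-component reduces to the same branch as the $\Ho$-component.
\end{component}

\begin{component}[constructs without the interval]
  We interpret unit, $\Sigma$, $\Pi$, and identity types with all their term formers, as well as $\UU$, $\El$, $\Susp$, $\north$, and $\south$, as themselves.
  For example, $\Pi(A,B)^X \defeq \Pi(A^X,B^X)$.
  The equations are inherited, and the boundary conditions hold by congruence.
\end{component}

\begin{component}[filling]
  Writing $F(k)$ for $\fil^{j \to k}(A,[P \mapsto a],a_0)$, set
  \[
    F(k)^X \defeq \fil_L^{j^X \to k^X}\bigl(A^X,\ [P^X \mapsto a^X,\ R \mapsto \bind{x}\partial F(x)],\ a_0^X\bigr).
  \]
  The faces agree: under $P^X$ and $t \approx \eps$ we have $P^\eps$, so $F(x)^\eps \equiv a^\eps(\pi_\eps x) \equiv a^X(x)$.
  Both faces equal $a_0^X$ at $x = j^X$.
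  The equations for $\fil_L$ give the two equations for filling and, from the face $R$, the boundary condition.
\end{component}

\begin{component}[paths]
  \label{paths}
  Under $R$, define
  \[
    \rho \colon \partial\Path(A,a_0,a_1) \to \Path_L(A^X,a_0^X,a_1^X)
  \]
  to be $\pi_\eps^*$ under $t \approx \eps$.
  Since $\Path$ is an $\II$-path type and $\Path^\Tw$ is an $L_\Tw$-path type, $\rho$ is an equivalence by \cref{reindexing}(a) and \cref{equivalences}(a).
  Set
  \begin{align*}
    \Path(A,a_0,a_1)^X &\defeq \Glue\bigl(\Path_L(A^X,a_0^X,a_1^X),\ [R \mapsto (\partial\Path(A,a_0,a_1),\rho)]\bigr), \\
    (\lambda i.a)^X &\defeq \glue\bigl(\lambda_L x.a^X,\ [R \mapsto \partial(\lambda i.a)]\bigr), \\
    (p \app r)^X &\defeq \unglue(p^X) \app_L r^X.
  \end{align*}
  The side condition of $\glue$ says that $a^\eps(\pi_\eps x) \equiv a^X(x)$ under $t \approx \eps$, which is the boundary condition for $a$.
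  Under $t \approx \eps$, the three expressions reduce to their $\eps$-components; for the last, $(\pi_\eps^* p^\eps) \app_L r^X \equiv p^\eps \app^\eps r^\eps$.
  The $\beta$ and endpoint rules follow from those for $\Glue$ and $\Path_L$.
  For $\eta$, we have $(\lambda i.\,p \app i)^X \equiv \glue(\unglue(p^X),[R \mapsto p^X]) \equiv p^X$.
\end{component}

We make two observations about this component.
First, $\pi_\eps$ has a section, so the $\eps$-components used in it can be recovered under $t \approx \eps$ from the $X$-components.
Thus $\Path^X$ and $\lambda^X$ can be applied to any family or term over $x : L$ that depends only on $\pi_\eps(x)$ under $t \approx \eps$.
Second, write $y \sim^X z$ for $\Path^X$ at a constant family $A$.
By \cref{equivalences}(b) and \cref{reindexing}(a), we have equivalences
\begin{equation}
  \label{same-paths}
  (y \sim^X z) \xrightarrow{\ \unglue\ } \Path_L(\bind{\_}A,y,z) \xleftarrow{\ \ell^*\ } (y \sim z).
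\end{equation}

\begin{component}[glue]
  \label{glue}
  Write $G$ for $\Glue(A,[P \mapsto (B,e)])$ and set
  \begin{align*}
    G^X &\defeq \Glue\bigl(A^X,\ [P^X \mapsto (B^X,e^X),\ R \mapsto (\partial G,\partial\unglue)]\bigr), \\
    \glue(a,[P \mapsto b])^X &\defeq \glue\bigl(a^X,\ [P^X \mapsto b^X,\ R \mapsto \partial\glue(a,[P \mapsto b])]\bigr), \\
    \unglue(g)^X &\defeq \unglue(g^X).
  \end{align*}
  The faces agree: under $P^X$ and $t \approx \eps$ we have $P^\eps$, so the $\eps$-components of $G$, $\unglue$, and $\glue$ reduce to those of $B$, $e$, and $b$.
  We must also prove that the function in the first line is an equivalence under $P^X \cup R$, and by \cref{equivalences}(a) we may do so face by face.
  Under $P^X$, we are given that $e^X$ is an equivalence with respect to $\sim^X$, which suffices by \eqref{same-paths}.
  Under $t \approx \eps$, the function is the $\unglue$ of an actual glue type, so \cref{equivalences}(b) applies.

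  The side condition of $\glue$ holds under $P^X$ by assumption and under $R$ by the $\beta$ rule for $G^\eps$.
  Reduction on the face $P^X$ gives the three reduction rules, and reduction on the face $R$ gives the three boundary conditions.
  The $\beta$ rule is inherited.
  So is the $\eta$ rule, because $\partial\glue(\unglue(g),[P \mapsto g]) \equiv \partial g \equiv g^X$ under $R$.
\end{component}

\begin{component}[meridians]
  \label{meridians}
  For $a : A^X$ we define an $L$-path $q(a)$ from $\north$ to $\south$.
  For $X = \Tw$, put $q(a) \defeq \ell^*\merid(a)$.
  For $X = \Ho$, let $\ell' \colon L \to \II$ be the coordinate $x_+$, take a path $h(a) : \ell^*\merid(a) \sim \ell'^*\merid(a)$ from \cref{reindexing}(b), and put $q(a) \defeq h(a) \app t$.
  In both cases, set
  \[
    \merid^X(a) \defeq \glue(q(a),[R \mapsto \partial\merid(a)]).
  \]
  The side condition holds because $\pi_0^*\merid(a) \equiv \ell^*\merid(a)$ and $\pi_1^*\merid^\Tw(a) \equiv \ell'^*\merid(a)$.
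  The boundary condition is reduction on the face $R$.
\end{component}

\begin{component}[suspension elimination]
  We drop the superscript $X$ from the arguments $A$, $C$, $n$, $s$, and $m$.
  Our plan is to call the eliminator of the target theory with a different last premise, which must have type
  \[
    M \defeq \Pi a{:}A.\ \Path(\bind{i}C(\merid(a) \app i),n,s).
  \]
  For $u : M$, write $f_u(z) \defeq \elim(C,n,s,u,z)$.
  Consider the function
  \begin{align*}
    \Psi &\colon M \to \Pi a{:}A.\ \Path^X(\bind{x}C(\merid^X(a) \app^X x),n,s), \\
    \Psi(u)(a) &\defeq \lambda^X x.\,f_u(\merid^X(a) \app^X x),
  \end{align*}
  in whose codomain $m$ lies.

  We claim that $\Psi$ is an equivalence.
  For any family $w(a)$ of $L$-paths from $\north$ to $\south$, define
  \[
    \Psi_w \colon M \to \Pi a{:}A.\ \Path_L(\bind{x}C(w(a) \app_L x),n,s), \qquad
    \Psi_w(u)(a) \defeq \lambda_L x.\,f_u(w(a) \app_L x).
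  \]
  If $w(a) = \ell^*\merid(a)$, then $\Psi_w(u)(a) \equiv \ell^*(\lambda i.\,f_u(\merid(a) \app i))$, which $\meridb$ connects to $\ell^*(u(a))$.
  So this $\Psi_w$ is an equivalence by \cref{reindexing}(a).
  Hence $\Psi_q$ is an equivalence: for $X = \Tw$ it is the same function, and for $X = \Ho$ we coerce the proof along $h$ from $0$ to $t$.
  As $\Psi_q$ is $\Psi$ followed by pointwise $\unglue$, the claim follows from \cref{equivalences}(b).

  By \eqref{same-paths} and function extensionality, the type
  \[
    Z^X \defeq \Sigma u{:}M.\ \Pi a{:}A.\ \Psi(u)(a) \sim^X m(a)
  \]
  is equivalent to a fibre of $\Psi$, so it is contractible.
  The type $Z^0$ defined in the same way from the uninterpreted path and meridian operations has the element $\zeta^0 \defeq (\lambda a.m(a),\ \lambda a.\meridb(C,n,s,m,a))$.
  Let $\zeta^\Tw$ be the centre of $Z^\Tw$.
  By the boundary conditions of \cref{paths,meridians}, $Z^\Ho$ equals $Z^0$ under $t \approx 0$ and $Z^\Tw$ under $t \approx 1$.
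  So \cref{extension} gives $\zeta^\Ho : Z^\Ho$ extending $[t \approx 0 \mapsto \zeta^0,\ t \approx 1 \mapsto \zeta^\Tw]$.
  Set
  \[
    \elim^X(C,n,s,m,z) \defeq f_{\zeta^X.1}(z), \qquad \meridb^X(C,n,s,m,a) \defeq (\zeta^X.2)(a).
  \]
  The equations at $\north$ and $\south$ are inherited.
  With $\zeta^0$ in place of $\zeta^X$, these formulas return $\elim$ and $\meridb$, so the boundary conditions hold.
\end{component}

\begin{component}[codes]
  The codes for unit, $\Sigma$, $\Pi$, identity, and suspension types are interpreted as themselves.
  For the codes for $\Path$ and $\Glue$, use the first formulas of \cref{paths,glue} with codes in place of types, keeping the same equivalences.
  This is possible because $\UU$ is closed under $\Path_L$ and $\Glue$.
  Applying $\El$ gives back the types defined there.
  The boundary conditions and the reduction under $P$ follow from the reduction rule for the $\Glue$ code.
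\end{component}

Both models are now complete, and we collect what they provide.

\begin{theorem}
  \label{line}
  There are interpretations $\Tw$ of $\CCr$ in $\CC$ and, for $\DD \in \{\CC,\CCr\}$, $\Ho$ of $\DD$ in itself, with the following properties.
  \begin{enumerate}[(a)]
  \item They send a type or term $\Gamma \vdash e$ to $\Gamma^\Tw \vdash e^\Tw$ and to $t : \II, \Gamma^\Ho \vdash e^\Ho$, respecting typing.
    Here $(\Gamma, y : A)^X = (\Gamma^X, y : A^X)$ and $(\Gamma, i : \II)^X = (\Gamma^X, x : L_X)$.
  \item In $\DD$, we have $e^\Ho \equiv e$ under $t \approx 0$ and $e^\Ho \equiv e^\Tw$ under $t \approx 1$.
    These equations are read along the substitutions $\sigma_\eps$, which keep term variables and apply $\pi_\eps$ to interval variables.
  \item $\Ho$ commutes with the inclusion of $\CC$ in $\CCr$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Take the morphisms from the syntax to the two models; they satisfy (a).
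  Projection to the $0$- or $1$-component is a morphism of models.
  By initiality, these components of the interpretation of $e$ are $e$ and $e^\Tw$, and (b) is the boundary condition.
  The operations of $\CC$ have the same clauses for both choices of $\DD$.
  So the inclusion, applied componentwise, is a morphism of models of $\CC$, and (c) follows by initiality as well.
\end{proof}

\section{Conservativity}
\label{sec:conservativity}

\begin{theorem}[Conservativity of reversals]
  For every self-dual interval theory $\Phi$, the inclusion of $\CC$ in $\CCr$ is a weak equivalence.
\end{theorem}
\begin{proof}
  Let $\Gamma = (y_1 : A_1, \ldots, y_n : A_n)$ be a context of $\CC$.
  Working in $\CC$ over $\Gamma$, define a line $\gamma(t) = (\gamma_1(t),\ldots,\gamma_n(t))$ of substitutions into $\Gamma^\Ho$ by
  \[
    \gamma_k(t) \defeq \coe^{0 \to t}\bigl(\bind{t}A_k^\Ho[\gamma_1(t),\ldots,\gamma_{k-1}(t)],\ y_k\bigr).
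  \]
  By \cref{line}(b) and induction on $k$, this is well typed and $\gamma(0)$ is the identity.
  Moreover $\gamma(1)$ is a substitution from $\Gamma$ to $\Gamma^\Tw$ in $\CC$.
  For a type or term $\Gamma \vdash e$ of $\CCr$, put $e_t \defeq e^\Ho[\gamma(t)]$, which makes sense by \cref{line}(c).
  Then
  \[
    e_0 \equiv e, \qquad e_1 \equiv e^\Tw[\gamma(1)],
  \]
  and the last expression belongs to $\CC$.

  For type lifting, given $B$, take $A \defeq B^\Tw[\gamma(1)]$ and $E(y,z) \defeq \Path(\bind{t}B_t,z,y)$.
  This is a 1-to-1 correspondence by \cref{singletons}.

  For term lifting, let $A$ be a type of $\CC$ and $b : A$ a term of $\CCr$.
  By \cref{line} for $\DD = \CC$, the line $A_t$ and the equations $A_0 \equiv A$ and $A_1 \equiv A^\Tw[\gamma(1)]$ are available in $\CC$.
  Hence
  \[
    a \defeq \coe^{1 \to 0}\bigl(\bind{t}A_t,\ b^\Tw[\gamma(1)]\bigr)
  \]
  is a term of $\CC$ of type $A$.
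  In $\CCr$, the path $\lambda i.\,\coe^{i \to 0}(\bind{t}A_t,b_i)$ runs from $b$ to $a$, and it yields the required identity.
\end{proof}

\begin{remark}
  The two conditions of \cref{def:weq} also hold when $\Gamma$ contains interval variables, provided it has no cofibration hypotheses.
  The proof is the same, with $\gamma(t)$ sending an interval variable $i$ to $(i,i,i)$.
\end{remark}

\end{document}
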